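# The Jelonek set of an arbitrary polynomial map from the boundary layers of its Newton polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hilany's theorem computes the non-properness set of a polynomial map $\mathbb K^n\to\mathbb K^n$ from data at the faces of its Newton polytopes, provided the map is generic at infinity. We remove the genericity hypothesis, over $\mathbb R$ and $\mathbb C$ and in all source and target dimensions. For every polynomial map, the non-properness set is given by an explicit formula in the terms lying within a bounded depth of the faces. The depth is controlled by one integer, a volume minus an Euler characteristic, and the bound is sharp for every value of that integer. For dominant maps $\mathbb C^n\to\mathbb C^n$ we prove a second sharp bound, in terms of the defect in Bernstein's root count.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $f=(f_1,\dots,f_p):\mathbb K^n\to\mathbb K^p$ be a polynomial map. Its *Jelonek set* $S_f$ is the set of limits of $f(x_\nu)$ along sequences with $|x_\nu|\to\infty$. It is closed, and it is empty exactly when $f$ is proper.

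### 1.1. Previous results

Jelonek [J93] proved that for a dominant map $\mathbb C^n\to\mathbb C^n$ the set $S_f$ is empty or a hypersurface, and he computed it by elimination. Over $\mathbb R$ it is semialgebraic [J02] and can in principle be found by quantifier elimination. These methods use all of $f$. The known descriptions by Newton polytopes are the following.

- El Hilany [E19, Theorem 1.1] treats $p=n$ and *$T$-boundary generic* maps. This is a transversality condition at toric infinity. The formula uses the face polynomials and, at some faces, first derivatives in the normal direction.
- Fukui and Tsuchiya [FT] prove a formula in the face polynomials when the zero sets of the relevant face systems have dense nonsingular loci. They also give devices for some degenerate cases.
- El Hilany [E22] proves such a formula for *almost face-generic* maps over algebraically closed fields of characteristic zero.
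- El Hilany and Tsigaridas [ET] give an edge-by-edge algorithm with no genericity hypothesis, for dominant maps with $n=p=2$.

The extension to non-generic maps is proposed in [E19]. The survey [E25, Problem 5.4] asks for a method covering all maps $\mathbb R^n\to\mathbb R^n$.

### 1.2. Layers

Fix lattice polytopes $\Delta_i\subset\mathbb R^n_{\ge0}$ containing $0$ and the support of $f_i$, such that $\Delta_1+\dots+\Delta_p$ has dimension $n$. If $f$ has generic rank $n$, one may take $\Delta_i=\operatorname{conv}(\{0\}\cup\operatorname{supp}f_i)$.

A weight $w\in\mathbb Z^n$ is *outer* if it has a negative coordinate. For any weight put
$$d_i(w)=-\min_{a\in\Delta_i}\langle a,w\rangle\ \ge 0,$$
and let $\Delta_i^w$ be the face where the minimum is attained. The *$w$-depth* of $a\in\Delta_i$ is $\langle a,w\rangle+d_i(w)$. The *layer* $f^w_{i,l}$ is the sum of the terms of $f_i$ of $w$-depth $l$. Layer $0$ is the face polynomial.

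For vectors of variables $u_0,u_1,\dots$, define polynomials $F^w_{i,l}$ by
$$\sum_{l\ge0}t^l f^w_{i,l}(u_0+u_1t+u_2t^2+\cdots)=\sum_{l\ge0}F^w_{i,l}(u_0,\dots,u_l)\,t^l .$$
The polynomial $F^w_{i,l}$ involves only the layers $0,\dots,l$.

For $k=(k_1,\dots,k_p)\in\mathbb N^p$, let $S_w(k)$ be the set of $y\in\mathbb K^p$ for which the system
$$
\begin{cases}
F^w_{i,l}=0 & \text{for } l\le k_i,\ l<d_i(w),\\
F^w_{i,d_i(w)}=y_i & \text{if } d_i(w)\le k_i
\end{cases}\tag{1}
$$
has a solution with $u_0\in(\mathbb K^*)^n$ and $u_1,u_2,\ldots\in\mathbb K^n$. An integer $k$ stands for $(k,\dots,k)$.

Thus $S_w(k)$ is the product of a coordinate subspace with the image of an explicit variety under an explicit polynomial map. The sets $S_w(0)$ are the face sets used in [E19, FT, E22].

### 1.3. The defect and the step

Normalize mixed volumes by $\operatorname{MV}(P,\dots,P)=n!\operatorname{vol}P$. For generic $b\in\mathbb C^p$ put
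$$U=\{x\in(\mathbb C^*)^n: f_i(x)\ne b_i\text{ for all }i\}.$$
The *defect* of $f$ is
$$e=V-(-1)^n\chi(U),\qquad V=\sum_{1\le i_1\le\dots\le i_n\le p}\operatorname{MV}(\Delta_{i_1},\dots,\Delta_{i_n}).$$
Section 4 shows that $e\ge0$, with equality for generic coefficients. When the degeneracies at infinity are isolated, $e$ is the sum of their local multiplicities.

Let $T_i(w)=\mathbb R_{\ge0}(\Delta_i-\Delta_i^w)$ be the tangent cone of $\Delta_i$ along $\Delta_i^w$. Let $s_i(w)$ be the least $s\in\mathbb N$ such that the linear span of
$$\{a\in T_i(w)\cap\mathbb Z^n:\langle a,w\rangle\le s\}$$
contains $\Delta_i^w$. Since $-\Delta_i^w\subset T_i(w)$, this number exists and is at most $d_i(w)$. The *step* of $w$ is $s(w)=\max_i s_i(w)$.

The step is the unit in which depth is measured. It satisfies $s(qw)=q\,s(w)$ for $q\in\mathbb N$, and it does not change when the polytopes are dilated. Moreover $s_i(w)=0$ if $0\in\Delta_i^w$, and $s_i(w)\le1$ if $w$ is primitive and $\dim\Delta_i^w=n-1$.

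### 1.4. New results

Let $D\ge1$ bound the degrees of the $f_i$, and put $Q=(2D)^{\dim_{\mathbb R}\mathbb K^n}$. Let $W$ be the finite set of outer weights in $[-Q,DQ]^n$.

**Theorem 1.** *For every polynomial map $f:\mathbb K^n\to\mathbb K^p$,*
$$S_f=\bigcup_{w\ \mathrm{outer}}S_w\big(e\,s(w)\big)=\bigcup_{w\in W}S_w\big(e\,s(w)\big).\tag{2}$$
*Moreover:*

(a) *Suppose that $f'$ is supported on the same polytopes, and that $f'_i$ and $f_i$ have the same layers of $w$-depth at most $\min(e\,s(w),d_i(w))$ for all $i$ and all outer $w$. Then $S_{f'}=S_f$.*

(b) *Over either field and for each $m\ge1$, there is a dominant map with $e=m$ for which (2) fails if $e$ is replaced by $e-1$.*

In particular, $f$ is proper if and only if none of finitely many explicit systems (1) is solvable.

Suppose, for example, that the $\Delta_i$ have a common smooth normal fan. Write $w=\sum c_j\rho_j$ in the primitive generators of a maximal cone containing it. The dual basis shows that $s(w)\le\max c_j$. So by (a), the coefficients at lattice distance greater than $e$ from all facets can be changed arbitrarily without changing $S_f$.

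For the second theorem, let $f:\mathbb C^n\to\mathbb C^n$ be dominant, with $\mu$ points in a generic fibre, and put
$$\delta=\operatorname{MV}(\Delta_1,\dots,\Delta_n)-\mu .$$
Given sets $A_i$ with $0\in A_i\subset\Delta_i\cap\mathbb Z^n$, let $k^A_i(w)$ be the least $w$-depth of a point of $A_i$. Put $S^A=\bigcup_{w\text{ outer}}S_w(k^A(w))$.

**Theorem 2.** *For every dominant $f:\mathbb C^n\to\mathbb C^n$:*

(a) *Either $S^A=S_f$ or $S^A=\mathbb C^n$.*

(b) *If every point of $A_i$ has $w$-depth at least $\min(\delta,d_i(w))$, for all $i$ and all $w\in\mathbb Z^n$, then $S^A=S_f$.*

(c) *The face formula $S_f=\bigcup_{w\ \mathrm{outer}}S_w(0)$ holds if and only if $\delta=0$.*

Part (c) is essentially Bernstein's second theorem [B], and parts (a) and (b) extend it to positive defect. Section 7 shows that the constant $\delta$ is sharp and that Theorem 2 is false over $\mathbb R$.

These theorems say which terms determine $S_f$, and how. We make no claim about running times. For a very degenerate map, the depth in (2) can reach the layer containing the origin, and Example 1 shows that this is unavoidable.

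We use standard facts about semialgebraic sets [BCR], toric varieties [CLS] and intersection numbers [F]. We write $\theta_j=x_j\,\partial/\partial x_j$, and $\operatorname{ord}$ denotes the order in $t$, taken coordinatewise for vectors.

## 2. Arcs of bounded weight

Substitute $x(t)=t^w(u_0+u_1t+\cdots)$, with coordinatewise multiplication. Then $f_i(x(t))=t^{-d_i(w)}\sum_lF^w_{i,l}t^l$. Hence $y\in S_w(k)$ if and only if there is $x\in\mathbb K((t))^n$ with $\operatorname{ord}x=w$ and
$$\operatorname{ord}\big(f_i(x)-y_i\big)>\min\big(0,\,k_i-d_i(w)\big)\quad\text{for all }i.\tag{3}$$
One may take $x$ to be a vector of Laurent polynomials.

The next lemma is an effective curve selection lemma of the kind used by Jelonek and Kurdyka [JK].

**Lemma 3.** *If $y\in S_f$, there is $x\in\mathbb K[t^{\pm1}]^n$ with $w=\operatorname{ord}x\in W$ and $f(x(t))\to y$ as $t\to0$. In particular, $y\in S_w(k)$ for all $k$.*

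*Proof.* Identify $\mathbb K^n$ with $\mathbb R^m$ and put $P(x)=|f(x)-y|^2$. The minimum of $P$ on the sphere $|x|=R$ is a semialgebraic function of $R$. Its lower limit at infinity is $0$, so it tends to $0$.

Choose a real regular value $a$ of the map
$$\mathbb C^m\times\mathbb C\times\mathbb C^*\to\mathbb C^m,\qquad (x,\tau,\eta)\mapsto(\nabla P(x)-\tau x)/\eta .$$
Its fibre $\{\nabla P-\tau x=\eta a,\ \eta\neq0\}$ has dimension at most $2$. By Bézout's inequality, the sum of the degrees of its components is at most $Q$.

Project the fibre to $(x,\eta)$-space and take the Zariski closure. No component lies in $\{\eta=0\}$. So the intersection $Z$ with $\{\eta=0\}$ has dimension at most $1$ and degree at most $Q$.

For $\eta>0$, a minimizer of $P-\eta\langle a,x\rangle$ on a sphere $|x|=R$ satisfies $\nabla P-\tau x=\eta a$ for some $\tau$. Letting $\eta\to0$ shows that $Z$ contains a minimizer of $P$ on each such sphere. Therefore $Z$ has an unbounded real half-branch along which $P\to0$.

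Let $x_j$ be a coordinate of fastest growth on this half-branch. Parametrize the half-branch by real convergent Laurent series, with $x_j=\pm t^{-q}$ and $q$ minimal. For generic small $t$, the points $x(\zeta t)$ with $\zeta^q=1$ are distinct points of a finite hyperplane section of $Z$. So $q\le Q$.

Regard the arc as an element of $\mathbb K((t))^n$. Changing it by terms of order greater than $(D-1)q$ does not change $\lim f(x(t))$. Delete all such terms and add $t^{(D-1)q+1}$ to each coordinate. The order of the resulting arc lies in $W$. ∎

## 3. Lifting approximate arcs

Let $w\in\mathbb Z^n$, $u_0\in(\mathbb C^*)^n$ and $k\in\mathbb N$. Say that $f$ is *$k$-regular at $(w,u_0)$* if there are **no** vectors of complex Puiseux series
$$x=t^w(u_0+\text{terms of positive order}),\qquad \lambda=(\lambda_1,\dots,\lambda_p)$$
such that, for all $i$ and $j$,
$$\operatorname{ord}\lambda_i>0,\qquad \operatorname{ord}\lambda_if_i(x)>0,\qquad \operatorname{ord}\sum_{l}\lambda_l\,\theta_jf_l(x)>0,\tag{4}$$
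and
$$\min_i\big(\operatorname{ord}\lambda_i-d_i(w)\big)=-k.\tag{5}$$

This property depends only on the layers of depth at most $\min(k,d_i(w))$. Indeed, assume (5) and $\operatorname{ord}\lambda_i>0$. A term of $f_i$ of depth $l$ contributes to (4) a series of order at least $\operatorname{ord}\lambda_i-d_i(w)+l$. This is positive if $l>k$ or $l\ge d_i(w)$.

The next proposition is in the spirit of Kuo's criterion for sufficiency of jets [K]. Its proof is a penalization argument, as in Ekeland's variational principle [Ek].

**Proposition 4.** *Let $w$ be outer and $k\in\mathbb N$. Suppose that the system (1) for $y$ has a solution starting with $u_0$, and that $f$ is $k$-regular at $(w,u_0)$. Then $y\in S_f$.*

*Proof.* Let $x(t)=t^w(u_0+\cdots)$ be a Laurent polynomial arc over $\mathbb K$ satisfying (3). Put
$$I=\{i:d_i(w)>k\},\qquad \tau_i=t^{k-d_i(w)}\quad(i\in I).$$
Then $\tau_i\to\infty$ as $t\to0^+$.

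For small $t>0$ and $\xi\in\mathbb K^n$ with $|\xi|\le\frac12$, put $X_j=x_j(t)(1+\xi_j)$ and
$$R(t,\xi)=\Big(\sum_{i\in I}\frac{|f_i(X)-y_i|^2}{\tau_i^2}\Big)^{1/2},\qquad
\varphi(t,\xi)=R(t,\xi)+\sum_{i\notin I}|f_i(X)-y_i|^2+|\xi|^2 .$$
By (3), $\varphi(t,0)\to0$.

Choose a minimizer $\xi(t)$ of $\varphi(t,\cdot)$ that depends semialgebraically on $t$. From now on, evaluate $X$ and $R$ at $\xi(t)$. Since $\varphi(t,\xi(t))\le\varphi(t,0)$, we have
$$\xi\to0,\qquad R\to0,\qquad f_i(X)\to y_i\quad(i\notin I).$$
In particular $X=t^w(u_0+o(1))$, so $|X|\to\infty$.

If $R=0$ for all small $t$, then $f_i(X)=y_i$ for $i\in I$. Hence $f(X)\to y$ and $y\in S_f$.

Otherwise $R>0$ for all small $t$, by semialgebraicity. We show that this contradicts regularity. The point $\xi(t)$ is interior to the ball and $\varphi(t,\cdot)$ is smooth there, so $\partial\varphi/\partial\xi_j=0$. For $\mathbb K=\mathbb C$ we use the Wirtinger derivative. Put
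$$\lambda_i=\frac{\overline{f_i(X)-y_i}}{2R\,\tau_i^2}\quad(i\in I),\qquad \lambda_i=\overline{f_i(X)-y_i}\quad(i\notin I).$$
Over both fields, the stationarity equations read
$$\sum_i\lambda_i\,\theta_jf_i(X)=-\bar\xi_j(1+\xi_j),$$
and the right side tends to $0$.

By the definition of $R$ we have $\sum_{i\in I}|\lambda_i\tau_i|^2=\frac14$. So for $i\in I$ we get $\lambda_i\to0$ and
$$|\lambda_if_i(X)|\le\frac{R\tau_i+|y_i|}{2\tau_i}\to0.$$
For $i\notin I$, $\lambda_i\to0$ and $f_i(X)$ is bounded. All these functions of $t$ are semialgebraic, so they have Puiseux expansions, and (4) holds for $(X,\lambda)$.

Finally, $\min_{i\in I}\operatorname{ord}(\lambda_i\tau_i)=0$, while $\operatorname{ord}\lambda_i>0\ge d_i(w)-k$ for $i\notin I$. This is (5), a contradiction. ∎

## 4. A gradient inequality for every polynomial map

The following inequality replaces the genericity hypothesis. We bound the multiplicities of exceptional divisors by intersection numbers, following a method of Ein and Lazarsfeld [EL], and we apply this on the toric variety of the Cayley polytope.

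We also use Huh's theorem [H, Theorem 1]. It states that if $U$ is a smooth irreducible closed subvariety of dimension $n$ in a torus with coordinates $z_j$, then for generic $\alpha$ the form $\sum\alpha_j\,dz_j/z_j$ has exactly $(-1)^n\chi(U)$ zeros on $U$.

**Proposition 5.** *Let $b\in\mathbb C^p$ be generic and put $g_i=f_i-b_i$. Let $x\in(\mathbb C((t))^*)^n$ have order $w$, and let $0\ne\lambda\in\mathbb C((t))^p$. Then*
$$\min_{i,j}\Big\{\operatorname{ord}\lambda_ig_i(x),\ \operatorname{ord}\sum_l\lambda_l\theta_jg_l(x)\Big\}\ \le\ \min_i\big(\operatorname{ord}\lambda_i-d_i(w)\big)+e\,s(w).\tag{6}$$

*Proof.* **Step 1: a linear system.** Let $\varepsilon_1,\dots,\varepsilon_p$ be the standard basis of $\mathbb R^p$, and let
$$C=\operatorname{conv}\bigcup_i\big(\Delta_i\times\{\varepsilon_i\}\big).$$
This lattice polytope has dimension $N=n+p-1$. Its normalized volume is $V$, as one sees by integrating $\operatorname{vol}(\sum c_i\Delta_i)$ over the simplex $c_i\ge0$, $\sum c_i=1$.

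Let $Y$ be the normal projective toric variety of $C$, with its ample and globally generated line bundle $L$. Then $L^N=V$. The dense torus of $Y$ has coordinates $(x,[\lambda])$. The monomials $\lambda_ix^a$ with $a\in\Delta_i\cap\mathbb Z^n$ form a basis of $H^0(L)$. Write $O_G$ for the orbit of a face $G$ of $C$.

Put $\Phi=\sum_i\lambda_ig_i(x)$. Its logarithmic derivatives
$$\lambda_ig_i\quad(1\le i\le p),\qquad \sum_l\lambda_l\theta_jg_l\quad(1\le j\le n)\tag{7}$$
are $N+1$ sections of $L$. Let $\mathfrak a\subset\mathcal O_Y$ be their base ideal.

**Step 2: the base locus misses $O_G$ whenever $G$ contains a point $(0,\varepsilon_i)$.** Let $\Phi_G$ be the part of $\Phi$ supported on $G$. A base point in $O_G$ gives a point of $(\mathbb C^*)^{n+p}$ where $d\Phi_G=0$. There $\Phi_G=0$ as well, because $\Phi_G$ is linear in $\lambda$.

Write $\Phi_G=\lambda_i(\psi-b_i)$, where the Laurent polynomial $\psi$ does not involve $b_i$. Then $b_i$ is a critical value of $\psi$. When the other $b_l$ are fixed, this leaves finitely many possibilities for $b_i$. The bad $b$ thus form a constructible set of dimension less than $p$, and a generic $b$ avoids it for every $G$.

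In particular, the base locus misses the dense torus.

**Step 3: the exceptional multiplicities sum to at most $e$.** Let $\pi:\tilde Y\to Y$ be the normalized blow-up of $\mathfrak a$. Write
$$\mathfrak a\,\mathcal O_{\tilde Y}=\mathcal O(-B),\qquad B=\sum_Er_EE,\qquad \tilde L=\pi^*L,\qquad H=\tilde L-B,$$
where the $E$ are prime divisors and $r_E\ge1$.

The sections (7) generate $H$ and define a morphism $\gamma:\tilde Y\to\mathbb P^N$. Since $\tilde Y$ is the normalization of the closure of the graph, $(\pi,\gamma)$ is finite. So $\tilde L+H$ is ample.

The number $H^N$ counts the preimages under $\gamma$ of a generic point $[\alpha:\beta]$, where $\alpha\in\mathbb C^p$ and $\beta\in\mathbb C^n$. These preimages lie in the dense torus. They are the points with $x\in U$, $[\lambda]=[\alpha_i/g_i(x)]_i$ and
$$\sum_i\alpha_i\frac{dg_i}{g_i}-\sum_j\beta_j\frac{dx_j}{x_j}=0 .$$
The map $(x,g)$ embeds $U$ as a closed subvariety of $(\mathbb C^*)^{n+p}$. Huh's theorem therefore gives $H^N=(-1)^n\chi(U)$, and
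$$e=\tilde L^N-H^N=\sum_Er_E\sum_{j=0}^{N-1}\big(\tilde L^j\cdot H^{N-1-j}\cdot E\big).\tag{8}$$

Both $\tilde L$ and $H$ are globally generated, so every intersection number on the right is a nonnegative integer. For each $E$ at least one of them is positive, since $(\tilde L+H)^{N-1}\cdot E>0$. Hence
$$\sum_Er_E\le e.\tag{9}$$

**Step 4: restriction to the arc.** If (6) failed, it would still fail after replacing each zero $\lambda_i$ by a sufficiently high power of $t$. So we may assume that all $\lambda_i\ne0$.

Then $(x,[\lambda])$ extends to an arc $\operatorname{Spec}\mathbb C[[t]]\to Y$. Its centre lies in $O_{G_0}$, where $G_0$ is the face of $C$ on which $(w,\operatorname{ord}\lambda)$ is minimal. So the arc lies in the affine chart $Y_0=\bigcup_{G\supset G_0}O_G$. The regular monomials on $Y_0$ are those with exponents in $\mathbb R_{\ge0}(C-G_0)$.

Choose $i$ minimizing $\operatorname{ord}\lambda_i-d_i(w)$. Then $\Delta_i^w\times\{\varepsilon_i\}\subset G_0$. For a vertex $v$ of $\Delta_i^w$, the section $\lambda_ix^v$ generates $L$ on $Y_0$. So (6) says exactly that $\mathfrak a$ has order at most $e\,s(w)$ along the arc.

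Let $E$ be a component of $B$ meeting $\pi^{-1}(Y_0)$. The generic point of $\pi(E)$ lies in an orbit $O_G$ with $G\supset G_0$. The set
$$\Gamma=\{a:(a,\varepsilon_i)\in G\}$$
is a face of $\Delta_i$ containing $\Delta_i^w$. By Step 2, $0\notin\Gamma$.

The linear space parallel to $\Gamma$ does not contain $v$. Otherwise $0=v-v$ would lie in $\operatorname{aff}(\Gamma)\cap\Delta_i=\Gamma$. By the definition of $s_i(w)$, there is therefore a vector $a_E\in T_i(w)\cap\mathbb Z^n$ that is not parallel to $\Gamma$ and satisfies
$$\langle a_E,w\rangle\le s(w).$$

Write $a_E=c(q-q')$ with $c>0$, $q\in\Delta_i$ and $q'\in\Delta_i^w$. This shows that $x^{a_E}$ is regular on $Y_0$. Also $q\notin\Gamma$. So a linear form whose minimum on $C$ is attained exactly on $G$ is positive on $(a_E,0)$. Hence $x^{a_E}$ vanishes on $O_G$, and its pullback vanishes on $E$.

Let $h=\prod_Ex^{r_Ea_E}$, the product over these $E$. On the normal variety $\pi^{-1}(Y_0)$ we have $\operatorname{div}(\pi^*h)\ge B$. So $\pi^*h$ is a section of $\mathfrak a\,\mathcal O_{\tilde Y}$ there.

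The arc lifts to $\tilde Y$, because $\pi$ is proper and is an isomorphism over the torus. Along the arc we conclude, using (9), that
$$\operatorname{ord}\mathfrak a\le\operatorname{ord}h=\sum_Er_E\langle a_E,w\rangle\le e\,s(w).\qquad∎$$

Formula (8) shows that $e\ge0$, with equality exactly when the sections (7) have no base point. This is the case for generic coefficients, by the argument of Step 2 applied to a vertex of each face. If the base locus is finite, then $e$ is the sum of the Hilbert–Samuel multiplicities of $\mathfrak a$ at its points [F, §§4.3–4.4].

## 5. Proof of Theorem 1

Let $k=e\,s(w)$. We claim that $f$ is $k$-regular at every $(w,u_0)$.

Inequality (6) also holds for Puiseux series, since both sides are multiplied by $q$ under $t\mapsto t^q$. If $(x,\lambda)$ satisfied (4) and (5), the left side of (6) would be positive and the right side would be $0$. This proves the claim.

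Proposition 4 now gives $S_w(e\,s(w))\subset S_f$ for every outer $w$. Lemma 3 shows that the sets with $w\in W$ cover $S_f$. This proves (2).

For (a), the maps $f$ and $f'$ have the same sets $S_w(e\,s(w))$. Regularity depends only on the layers they share, so $f'$ is also $e\,s(w)$-regular at every $(w,u_0)$ with $w$ outer. Lemma 3 and Proposition 4, applied to $f'$, give $S_{f'}=S_f$.

Part (b) is Example 1 below. ∎

### The earlier hypotheses as special cases

The proof allows $e\,s(w)$ to be replaced by any $k(w)$ such that $f$ is $k(w)$-regular at the initial points $u_0$ of the solutions of (1). The earlier hypotheses give depths zero and one.

*Nonsingular face systems.* Suppose that the face polynomials $f^w_{i,0}$ with $d_i(w)>0$ have independent differentials at $u_0$. Then $f$ is $0$-regular at $(w,u_0)$. Otherwise the coefficients of $t^{d_i(w)}$ in the $\lambda_i$ would give a linear relation among these differentials.

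Since $S_f$ is closed, $S_w(0)\subset S_f$ whenever such points are dense among the common zeros of these face polynomials in $(\mathbb K^*)^n$. This recovers the face formula of [FT].

*Transversality at infinity.* Let $\rho_1,\dots,\rho_n$ be a lattice basis spanning a cone on which each $d_i$ is linear, say $d_i=-\langle v_i,\cdot\rangle$. Let $z_1,\dots,z_n$ be the dual monomials. For a fixed $b$, the functions $h_i=x^{-v_i}(f_i-b_i)$ are polynomials in $z$.

Suppose that at each $\mathbb K$-point of $\{z_1\cdots z_n=0\}$, the $h_i$ that vanish there have independent differentials. This is the condition that [E19] imposes in its toric charts. Then $f$ is $k$-regular at $(w,u_0)$ for $w=\sum c_j\rho_j\neq0$ in the cone, $u_0\in(\mathbb K^*)^n$ and $k=\max c_j$.

To see this, assume (4) and (5), and put $\Lambda_i=\lambda_ix^{v_i}$. Then $\min_i\operatorname{ord}\Lambda_i=-k$, while $\Lambda_ih_i$ and $\sum_i\Lambda_iz_j\,\partial h_i/\partial z_j$ have positive order. Dividing by $z_j$ gives
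$$\operatorname{ord}\sum_i\Lambda_i\,\partial h_i/\partial z_j>-k.$$
The coefficients of $t^{-k}$ in the $\Lambda_i$ now give a forbidden linear relation at the centre of the arc.

So at a ray $w=\rho_j$, the face and the next layer suffice.

The next layer can be needed even when some $\Delta_i^w$ contains the origin. The map $((u-1)v,\ u(u-1)v,\ x_3)$ satisfies the transversality condition on a product fan, for generic $b$. Yet for $w=(0,-1,0)$ the set $S_w(0)=\mathbb K^2\times\mathbb K^*$ is dense. The explicit formula in [E19, §5.3] uses depth zero at such faces, so it needs this correction.

## 6. Proof of Theorem 2

Here the *degree* of a map is the number of points in a generic fibre. We use Bernstein's theorem [B]: a system supported on $\Delta_1,\dots,\Delta_n$ has at most $\operatorname{MV}(\Delta_1,\dots,\Delta_n)$ isolated zeros in $(\mathbb C^*)^n$, and exactly that many for generic coefficients.

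For $c=(c_{i,a})_{a\in A_i}$ put
$$f^c_i=f_i+\sum_{a\in A_i}c_{i,a}x^a,\qquad \Psi(x,c)=(f^c(x),c).$$
Simple roots persist under small perturbations. So $\deg f^c\ge\mu$ for all $c$ in a polydisc around $0$, and $\deg\Psi\ge\mu$.

**(a)** We show that $S^A=S_f$ if $\deg\Psi=\mu$, and that $S^A=\mathbb C^n$ otherwise. By Lemma 3, $S_f\subset S^A$. So let $y\notin S_f$.

The map $f$ is proper over a neighbourhood of $y$. Hence $f^{-1}(y)$ is finite, of total multiplicity $\mu$. Choose an open ball $\mathcal B$ containing it. By Rouché's theorem, for $(y',c)$ in an open neighbourhood $\Omega$ of $(y,0)$, the system $f^c=y'$ has exactly $\mu$ solutions in $\mathcal B$, counted with multiplicity.

Suppose that $\deg\Psi=\mu$ and $y\in S_w(k^A(w))$ with $w$ outer. Take a Laurent polynomial arc $x(t)$ as in (3), and points $a_i\in A_i$ of least $w$-depth. Put
$$c_{i,a_i}(t)=\frac{y_i-f_i(x(t))}{x(t)^{a_i}},$$
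and set the other coordinates of $c(t)$ to zero. Then $c(t)\to0$ by (3), $|x(t)|\to\infty$, and $\Psi(x(t),c(t))=(y,c(t))$.

So the open set $\{(x,c)\in\Psi^{-1}(\Omega):x\notin\overline{\mathcal B}\}$ is nonempty. Since $\Psi$ is dominant, this set meets a generic fibre. That fibre is reduced and has $\mu$ further points with $x\in\mathcal B$, a contradiction. Hence $y\notin S^A$.

Suppose instead that $\deg\Psi>\mu$. Take generic points $(y',c)\to(y,0)$. Each system $f^c=y'$ has a solution in $(\mathbb C^*)^n\setminus\mathcal B$. These solutions tend to infinity, since $f^{-1}(y)\subset\mathcal B$.

Curve selection gives Laurent series $x(t),c(t)$ such that $w=\operatorname{ord}x$ is outer, $c(t)\to0$ and $f^{c(t)}(x(t))\to y$. Since $0\in A_i$, it follows that
$$\operatorname{ord}(f_i(x)-y_i)>\min_{a\in A_i}\langle a,w\rangle=k_i^A(w)-d_i(w).$$
Hence $y\in S^A$.

**(b)** Let $h:\mathbb C^n\to\mathbb C^n$ have degree $\mu$ and be supported on the $\Delta_j$. We claim that adding to $h_i$ a polynomial $q$ supported on $A_i$ cannot increase the degree.

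Take $i=1$. For generic $y_2,\dots,y_n$, the set
$$X=\{x\in(\mathbb C^*)^n:h_j(x)=y_j\text{ for }j\ge2\}$$
is a smooth curve. For each puncture $\beta$ of $X$, put $w_\beta=\operatorname{ord}_\beta x$. For a polynomial $g$, put $P_\beta(g)=\max(0,-\operatorname{ord}_\beta g)$.

The sum $\sum_\beta P_\beta(g)$ counts the points of $X$ at which $g$ takes a generic value. Generic fibres of maps $\mathbb C^n\to\mathbb C^n$ lie in the torus, so $\sum_\beta P_\beta(h_1)=\mu$.

For generic $g$ supported on $\Delta_1$ we have $P_\beta(g)=d_1(w_\beta)$. Bernstein's theorem therefore gives $\sum_\beta d_1(w_\beta)\le\mu+\delta$. The differences $d_1(w_\beta)-P_\beta(h_1)$ are nonnegative and sum to at most $\delta$. So for every $\beta$ and every $a\in A_1$,
$$P_\beta(h_1)\ \ge\ d_1(w_\beta)-\min\big(\delta,d_1(w_\beta)\big)\ \ge\ -\langle a,w_\beta\rangle .$$
Thus $P_\beta(h_1+q)\le P_\beta(h_1)$. Summing over $\beta$ proves the claim.

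Now let $c$ lie in the polydisc above, and pass from $f$ to $f^c$ one component at a time. At each stage the degree is at least $\mu$, and by the claim it is at most $\mu$. Hence $\deg\Psi=\mu$, and the proof of (a) gives $S^A=S_f$.

**(c)** Take $A_i=\Delta_i\cap\mathbb Z^n$. Then $k^A=0$, and $\deg\Psi=\mu+\delta$ by Bernstein's theorem. Apply the proof of (a), noting that $S_f\ne\mathbb C^n$. ∎

## 7. Sharpness

Both examples use the variables $(u,v)$ and the weight $w=(0,-1)$, which has step $s(w)=1$.

**Example 1: the constants $e$ and $\delta$ are optimal.** For $m\ge1$ let
$$f=\big((u-1)v^m,\ u(u-1)v^m\big).$$
The polytopes are $\Delta_1=\operatorname{conv}\{0,(0,m),(1,m)\}$ and $\Delta_2=\operatorname{conv}\{0,(1,m),(2,m)\}$. Each has normalized volume $m$, and $\operatorname{MV}(\Delta_1,\Delta_2)=2m$. So $V=4m$.

In the torus, each curve $f_i=b_i$ is an unramified $m$-fold cover of the line $u\in\mathbb C\setminus\{0,1\}$, so it has Euler characteristic $-m$. The two curves meet in $\mu=m$ points. Thus $\chi(U)=3m$, and $e=\delta=m$.

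We have $d_1(w)=d_2(w)=m$. The arc $(1,t^{-1})$ shows that $S_w(m-1)=\mathbb K^2$. But $S_f\ne\mathbb K^2$: if $f\to y$ with $y_1\ne0$ and $y_1\ne y_2$, then $u\to y_2/y_1\neq1$ and $v$ stays bounded. This proves Theorem 1(b).

Now take $A_1=\{0,(0,1)\}$ and $A_2=\{0\}$. These sets satisfy the hypothesis of Theorem 2(b) with $\delta-1$ in place of $\delta$. Indeed, for a weight $w'$, the depth of $(0,1)$ is at least $d_1(w')$ if $w'_2\ge0$, and at least $m-1$ if $w'_2<0$.

The arcs $(1+y_2t^m,\,t^{-1})$ show that $S^A=\mathbb C^2$. So $\delta$ cannot be lowered.

**Example 2: fixed defect, arbitrarily large polytopes.** For even integers $M>m\ge2$, consider the real maps
$$f_\pm=\big((u-1)^2v^M\pm u\,v^{M-m}+u^2,\ \ u\big).$$
Here $\Delta_1=[0,2]\times[0,M]$ and $\Delta_2=[0,1]\times\{0\}$. So $V=5M$, $\mu=M$ and $\delta=0$.

A generic level curve of the first component is
$$(v^M+1)u^2+(\pm v^{M-m}-2v^M)u+(v^M-b_1)=0.$$
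Its discriminant in $u$ has degree $2M-m$. The first two coefficients have no common root. So for generic $b_1$, the roots of the discriminant are simple, nonzero, and distinct from those of $v^M+1$ and $v^M-b_1$.

Project the torus part of the curve to $v\in\mathbb C^*$. The fibre has one point over each of these $4M-m$ roots, and two points elsewhere. The curve therefore has Euler characteristic $-(4M-m)$. The line $u=b_2$ has Euler characteristic $0$ in the torus and meets the curve in $M$ points. Hence $\chi(U)=5M-m$, and $e=m$ for every $M$.

The map $f_+$ is proper on $\mathbb R^2$: if $u$ converges and $|v|\to\infty$, its first component tends to $+\infty$. For $f_-$, the arc $(1+t^{m/2},\,t^{-1})$ satisfies (3) with $k=m$ for every $y\in\mathbb R\times\{1\}$. Theorem 1 therefore puts this line in $S_{f_-}$.

The two maps have the same layers of $w$-depth less than $m$. So the layer at depth exactly $e$ decides whether the map is proper.

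Finally, for $f_+$ we have $\delta=0$ and $S_{f_+}=\emptyset$, while the union of the real face sets over all outer weights is $\mathbb R\times\{1\}$. Thus all three parts of Theorem 2 fail over $\mathbb R$.

## References

[B] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975).

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.

[EL] L. Ein, R. Lazarsfeld, *A geometric effective Nullstellensatz*, Invent. Math. 137 (1999).

[Ek] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974).

[E19] B. El Hilany, *Describing the Jelonek set of polynomial maps via Newton polytopes*, arXiv:1909.07016.

[E22] B. El Hilany, *The tropical non-properness set of a polynomial map*, arXiv:2207.00989.

[E25] B. El Hilany, *Around the topological classification problem of polynomial maps: a survey*, arXiv:2501.03828.

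[ET] B. El Hilany, E. Tsigaridas, *Computing the non-properness set of real polynomial maps in the plane*, arXiv:2101.05245.

[FT] T. Fukui, T. Tsuchiya, *Properness of polynomial maps with Newton polyhedra*, Arnold Math. J., doi:10.1007/s40598-022-00205-2.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[H] J. Huh, *The maximum likelihood degree of a very affine variety*, Compos. Math. 149 (2013).

[J93] Z. Jelonek, *The set of points at which a polynomial map is not proper*, Ann. Polon. Math. 58 (1993).

[J02] Z. Jelonek, *Geometry of real polynomial mappings*, Math. Z. 239 (2002).

[JK] Z. Jelonek, K. Kurdyka, *Reaching generalized critical values of a polynomial*, Math. Z. 276 (2014).

[K] T.-C. Kuo, *Characterizations of v-sufficiency of jets*, Topology 11 (1972).
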